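\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\res}{\mathit{res}}
\newcommand{\ext}{\mathit{ext}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}
\newtheorem{ddd}[prop]{Definition}

\title{Transfer operators and the cohomology\\
of hyperfunctions on a Fuchsian limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be the upper half-plane with its hyperbolic metric, and let
$S^1=\R\cup\{\infty\}$ be its boundary. We fix a non-trivial discrete group
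$\Gamma\subset SL(2,\R)$ whose action on $X$ is free and convex co-compact, but
not co-compact. Write $\Lambda\subset S^1$ for the limit set and put
$\Omega=S^1\setminus\Lambda$. The surface $Y=\Gamma\backslash X$ is the interior
of the compact surface $\bar Y=\Gamma\backslash(X\cup\Omega)$ with boundary
$B=\Gamma\backslash\Omega$. Let $g$ be its genus and $t$ the number of
components of $B$.

For $\lambda\in\C$ we always put $s=\lambda+1/2$. The space
$H^\lambda_{-\omega}$ of hyperfunction vectors of the principal series is the
dual of the space of real analytic $s$-densities $f(x)|dx|^s$ on $S^1$. The
group acts by
$$\langle\gamma u,f\rangle=\langle u,\gamma^*f\rangle\ ,\qquad
\gamma^*f=|\gamma'|^s\,f\circ\gamma\ .$$

\begin{ddd}
Let $H^\lambda_{-\omega,\Lambda}\subset H^\lambda_{-\omega}$ be the
$\Gamma$-module of hyperfunctions supported in $\Lambda$. We abbreviate
$H^p(\lambda):=H^p(\Gamma,H^\lambda_{-\omega,\Lambda})$.
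\end{ddd}

These groups occur in Patterson's conjecture on the divisor of the Selberg zeta
function. Bunke and Olbrich \cite[Sec.~8]{BO} showed for $\lambda\neq0$ that
they are finite-dimensional with Euler characteristic zero. They described them
in terms of $L^2$-eigenfunctions, the scattering matrix and the topology of $Y$.
The purpose of this paper is a simpler proof of their theorem, which is stated
in full in Section \ref{summary}. Two of the dimensions at negative
half-integers are too large by one in the arXiv version of \cite{BO}, to which
all our references refer. We prove the correct values, which agree with
\cite{GHW}, and explain the discrepancy in Section \ref{half}.

The proof in \cite{BO} builds acyclic resolutions for the different ranges of
$\lambda$. It needs two surjectivity theorems for the Laplacian on specially
designed Fr\'echet spaces, as well as the limiting absorption principle. The
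later proofs in \cite{BO2} and \cite{Ol} cover $\lambda=0$ and higher
dimensions. They combine acyclic resolutions with a meromorphic continuation of
scattering theory for hyperfunctions.

None of this is needed here. Since $\Gamma$ is free, its cohomology is computed
by a complex with two terms. Since $\Lambda$ is totally disconnected,
hyperfunctions on it can be cut into pieces, and rearranging the pieces turns
the differential into the transpose of $1-L$, where $L$ is Ruelle's transfer
operator. The Fredholm alternative then gives
$\dim H^0(\lambda)=\dim H^1(\lambda)<\infty$ for all $\lambda$ at once. After
that we never have to solve an inhomogeneous equation on $X$ or $Y$. Besides
textbook facts we quote the Schottky description of $\Gamma$ and, once,
Helgason's theorem on the Poisson transform.

Several of the ideas have predecessors. The operator $L$ is the usual one, whose
Fredholm determinant is the Selberg zeta function (see \cite{GLZ}). Pollicott
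\cite{Po} observed for co-compact groups that invariant boundary distributions
are fixed by the dual transfer operator. Eigenfunctions of transfer operators
are related to cocycles in other modules in \cite{BM}, \cite{BP}, and polynomial
eigenfunctions appear in \cite{MN}, \cite{APW}. Closest to Lemma \ref{complex}
and to the linear algebra of Section \ref{half} is Robertson's work \cite{Ro} on
finitely additive measures on the boundary of a tree. From \cite{BO} we keep the
definition of the scattering matrix and the idea of passing from $\lambda$ to
$-\lambda$ by intertwining operators. The use of Green's formula in Section
\ref{imag} is classical; compare \cite[Sec.~3]{BO2}.

\section{The transfer operator}\label{transfer}

By Button's theorem (\cite{Bu}, see also \cite[Ch.~15]{Bo}) $\Gamma$ is a
classical Schottky group. After a conjugation this means the following.
$\Gamma$ is free on a set $A_+$ of $r=2g+t-1$ elements. Put $\bar a=a^{-1}$ and
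$A=A_+\cup A_+^{-1}$. There are open discs $D_a\subset\C$, $a\in A$, with real
centres and disjoint closures, such that $a$ maps the exterior of $D_{\bar a}$
onto $D_a$. The set $F=S^1\setminus\bigcup_aD_a$ is a fundamental domain for
the action on $\Omega$. The sets
$$U_0=\bigcup_{a\in A}D_a\ ,\qquad
U_{n+1}=\bigcup_{a\in A}a(U_n\setminus D_{\bar a})$$
are finite unions of discs, each of which meets $\Lambda$. They satisfy
$\overline{U_{n+1}}\subset U_n$ and $\bigcap_nU_n=\Lambda$.

Let $E_n$ be the Banach space of bounded holomorphic functions on $U_n$, and put
$E=E_0$. The inductive limit $\cA=\bigcup_nE_n$ is the space of germs of
analytic functions along $\Lambda$. Hyperfunctions supported in a compact subset
of $\R$ are the analytic functionals carried by it \cite[Ch.~9]{Ho}. Thus
$H^\lambda_{-\omega,\Lambda}$ is the space $\cA'$ of linear forms on $\cA$ which
are bounded on every $E_n$.

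For $f\in\cA$ let $f_a$ be the germ which equals $f$ near $\Lambda\cap D_a$ and
vanishes near the rest of $\Lambda$. Then $a^*f_a$ is supported on
$\Lambda\setminus D_{\bar a}$. The transfer operator is
$Lf=\sum_{a\in A}a^*f_a$, that is,
\begin{equation}\label{L}
(Lf)(z)=\sum_{a\neq\bar b}|a'|^s(z)\,f(az)\qquad\text{in } D_b\ .
\end{equation}
Here $|a'(x)|^s$ is a non-zero multiple of $|x-x_a|^{-2s}$, where
$x_a=\bar a\infty\in D_{\bar a}$. We continue it holomorphically to the two
half-planes $\Ree z>x_a$ and $\Ree z<x_a$. Their union contains
$\overline{D_b}$ for all $b\neq\bar a$.

Formula (\ref{L}) shows that $L:E_{n+1}\to E_n$ is bounded. The restriction
$E\to E_1$ is compact by Montel's theorem, so $L:E\to E$ is compact. It depends
holomorphically on $\lambda$. We put
$$N_\lambda:=\ker(1-L:E\to E)\ .$$
This space is finite-dimensional. By (\ref{L}) its elements are holomorphic in a
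neighbourhood of $\overline{U_0}$.

\begin{lem}\label{complex}
$H^*(\lambda)$ is the cohomology of the complex
$$0\longrightarrow\cA'\xrightarrow{\ 1-{}^tL\ }\cA'\longrightarrow0\ .$$
\end{lem}
\begin{proof}
Since $\Gamma$ is free on $A_+$, its cohomology is that of the two-term complex
$\cA'\to(\cA')^{A_+}$, $u\mapsto(u-au)_{a\in A_+}$. This map is the transpose of
$$\partial:\cA^{A_+}\to\cA\ ,\qquad
\partial\psi=\sum_{a\in A_+}(\psi^a-a^*\psi^a)\ .$$
Define $\iota:\cA\to\cA^{A_+}$ by $(\iota f)^a=f_a-\bar a^*f_{\bar a}$. The
first term is an arbitrary germ along $\Lambda\cap D_a$, and the second is an
arbitrary germ along $\Lambda\setminus D_a$. Each of the $2r$ pieces of $f$ is
used exactly once. Hence $\iota$ is a topological isomorphism. Moreover
$$\partial\iota f=\sum_{a\in A_+}
\left(f_a-\bar a^*f_{\bar a}-a^*f_a+f_{\bar a}\right)=f-Lf\ .$$
Now take transposes.
\end{proof}

\begin{prop}\label{fred}
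For every $\lambda\in\C$ we have $H^p(\lambda)=0$ for $p\ge2$,
$$H^0(\lambda)\cong\big(E/(1-L)E\big)^*\ ,\qquad
H^1(\lambda)\cong N_\lambda^*\ .$$
In particular, $\dim H^0(\lambda)=\dim H^1(\lambda)=\dim N_\lambda<\infty$.
\end{prop}
\begin{proof}
Let $v\in\cA'$. A solution $u\in\cA'$ of $u\circ(1-L)=v$ is determined by
$u_0=u|_E$, because
\begin{equation}\label{tele}
u(f)=u_0(L^nf)+\sum_{j=0}^{n-1}v(L^jf)\ ,\qquad f\in E_n\ .
\end{equation}
Conversely, suppose that $u_0\in E'$ satisfies $u_0\circ(1-L)=v|_E$. Then the
right-hand side of (\ref{tele}) is bounded on $E_n$ and does not change when $n$
is increased. So it defines some $u\in\cA'$, and $u\circ(1-L)=v$.

On $E$ the operator $1-L$ is Fredholm of index zero. Taking $v=0$ we get the
description of $H^0(\lambda)$ and its dimension. For general $v$, the Fredholm
alternative says that $u_0$ exists if and only if $v$ vanishes on $N_\lambda$.
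Thus the range of $1-{}^tL$ is the kernel of the restriction
$\cA'\to N_\lambda^*$. This restriction is onto, since the derivatives of delta
functions at points of $\Lambda$ separate the elements of $\cA$.
\end{proof}

\section{The case $\Ree(\lambda)>0$}\label{pos}

The Poisson transform of $u\in H^\lambda_{-\omega}$ is
$$Pu(x,y)=\Big\langle u,\Big(\frac{y}{(x-\cdot)^2+y^2}\Big)^s\Big\rangle\ .$$
The map $P$ is equivariant, and $(\Delta-1/4+\lambda^2)Pu=0$, where $\Delta\ge0$
is the Laplacian. We use Helgason's theorem in the following form (\cite{He},
\cite{Le}, \cite{OS}; see also \cite[Sec.~2.2]{GHW}). \emph{If
$\Ree(\lambda)>0$, then $P$ maps the distributions in $H^\lambda_{-\omega}$
bijectively onto those solutions of $(\Delta-1/4+\lambda^2)v=0$ on $X$ which
grow at most exponentially in the distance from a base point.}

If $u$ is supported in $\Lambda$, then
\begin{equation}\label{h}
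Pu=y^sh_u\ ,\qquad
h_u(x,y):=\big\langle u,((x-\cdot)^2+y^2)^{-s}\big\rangle\ ,
\end{equation}
and $h_u$ is real analytic on $\R^2\setminus(\Lambda\times\{0\})$. Every point
of $B$ has a representative in $\Omega\cap\R$. So for invariant $u$ formula
(\ref{h}) describes $Pu$ near the whole boundary of $\bar Y$.

\begin{lem}\label{moments}
Let $\Ree(s)>0$ and $u\in H^\lambda_{-\omega,\Lambda}$. If $h_u(x,0)=0$ for all
large $x$, then $u=0$.
\end{lem}
\begin{proof}
For large $x$ the binomial series gives
$$h_u(x,0)=x^{-2s}\sum_{n\ge0}\frac{2s(2s+1)\cdots(2s+n-1)}{n!}\,
\langle u,\xi^n\rangle\,x^{-n}\ ,$$
where $\xi$ is the variable on which $u$ acts. Hence $u$ annihilates the
polynomials. They are dense in $\cA$ by Runge's theorem.
\end{proof}

\begin{prop}\label{L2}
For $\Ree(\lambda)>0$ the Poisson transform maps $H^0(\lambda)$ isomorphically
onto $\ker_{L^2}(\Delta_Y-1/4+\lambda^2)$. Consequently this kernel is
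finite-dimensional and isomorphic to $H^1(\lambda)$ as well.
\end{prop}
\begin{proof}
Let $u\in H^0(\lambda)$. By (\ref{h}) we have
$|Pu|^2y^{-2}=O(y^{2\Ree(\lambda)-1})$ near each point of $\Omega\cap\R$. Since
$\bar Y$ is compact, $Pu\in L^2(Y)$. Lemma \ref{moments} gives injectivity.

Let $v$ belong to the $L^2$-kernel. The injectivity radius of $Y$ has a positive
lower bound, so $v$ is bounded by the interior elliptic estimate. By Helgason's
theorem $v=Pu$ for a unique, hence invariant, distribution $u$. We must show
that $u$ vanishes on $\Omega$. By invariance it is enough to test it against
$\psi\in C_c^\infty(\Omega\cap\R)$.

Put $q(y)=\int v(x,y)\psi(x)\,dx$. Then
\begin{equation}\label{fatou}
\lim_{y\to0}y^{s-1}q(y)=c\,\langle u,\psi\rangle\ ,\qquad
c=\int_\R\frac{dx}{(1+x^2)^s}=\frac{\sqrt\pi\,\Gamma(\lambda)}{\Gamma(s)}\neq0\ .
\end{equation}
To see this, choose $\chi\in C_c^\infty(\R)$ equal to one near $\supp\psi$. The
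function $y^{s-1}P(\chi u)$ is the convolution of $\chi u$ with
$y^{-1}(1+x^2/y^2)^{-s}$, an approximate identity of mass $c$. The contribution
of $(1-\chi)u$ is $O(y^{2\Ree(\lambda)})$.

The set $\supp\psi\times(0,1]$ is covered by finitely many fundamental domains.
Therefore $\int_0^1|q(y)|^2y^{-2}dy<\infty$. Since $y^{-2\Ree(s)}$ is not
integrable at $0$, (\ref{fatou}) forces $\langle u,\psi\rangle=0$. The last
assertion follows from Proposition \ref{fred}.
\end{proof}

Let $\Sigma=\{\lambda\mid\Ree(\lambda)>0,\ H^0(\lambda)\neq0\}$. As $Y$ is
complete and has infinite volume, the $L^2$-eigenvalues of $\Delta_Y$ are
positive. Thus $\Sigma\subset(0,1/2)$. In particular $1-L$ is invertible on $E$
for some $\lambda$, and the analytic Fredholm theorem yields

\begin{kor}\label{discrete}
The set of $\lambda$ with $H^*(\lambda)\neq0$ has no accumulation point in $\C$.
In particular, $\Sigma$ is a finite subset of $(0,1/2)$.
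\end{kor}

\section{Invariant extensions across the limit set}\label{extension}

Let $C^\lambda$ be the space of invariant smooth $(1-s)$-densities on $\Omega$.
Let $K^\lambda$ be the space of invariant elements of $H^\lambda_{-\omega}$
whose restriction to $\Omega$ is smooth. By flabbiness, every smooth density on
$\Omega$ is the restriction of a hyperfunction on $S^1$. The beginning of the
resulting long exact cohomology sequence is
\begin{equation}\label{les}
0\longrightarrow H^0(\lambda)\longrightarrow K^\lambda
\xrightarrow{\ \res\ }C^\lambda\xrightarrow{\ \delta\ }H^1(\lambda)\ .
\end{equation}
We show that $\delta$ is onto for $s\notin\Z$ by exhibiting $\dim N_\lambda$
independent obstructions to invariant extension.

Put $I_a=\overline{D_a}\cap\R$, and let $f\in N_\lambda$. Then $a^*f_a$ is an
analytic $s$-density near the arc
$$\bar aI_a=F\cup\bigcup_{b\neq\bar a}I_b\ .$$
So $Rf:=\sum_{a\in A}a^*f_a$ is an analytic $s$-density near $F$.

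\begin{lem}\label{orth}
If $\Phi\in K^\lambda$ and $f\in N_\lambda$, then $\int_F\res(\Phi)\,Rf=0$.
\end{lem}
\begin{proof}
Let $I$ be a closed arc with endpoints in $\Omega$. The product $1_I\Phi$ is a
well-defined hyperfunction supported in $I$, because $\Phi$ is smooth near the
endpoints and $1_I$ is locally constant elsewhere. Write $\int_I\Phi\psi$ for
its value on an $s$-density $\psi$ which is analytic near $I$. This expression
is additive in $I$, and $\int_{\gamma I}\Phi\psi=\int_I\Phi\,\gamma^*\psi$ for
$\gamma\in\Gamma$ by invariance of $\Phi$. Hence
$$\sum_a\int_{I_a}\Phi f=\sum_a\int_{\bar aI_a}\Phi\,a^*f_a
=\int_F\Phi\,Rf+\sum_b\int_{I_b}\Phi\,Lf\ .$$
Since $Lf=f$, the first and the last sum cancel.
\end{proof}

\begin{lem}\label{mono}
Let $s\notin\Z$ and $f\in N_\lambda$. If $Rf=0$ on $F$, then $f=0$.
\end{lem}
\begin{proof}
Fix $a$, and let $x_-<x_+$ be the endpoints of $I_{\bar a}$. The germs of $Rf$
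at $x_\pm$ vanish. Continue each term of $Rf$ from $x_+$ to $x_-$ along the
upper half of the circle $\partial D_{\bar a}$. For $b\neq a$ the term $b^*f_b$
is holomorphic near $\overline{D_{\bar a}}$, so it arrives as $b^*f_b$. In the
remaining term, $f_a\circ a$ is holomorphic near the circle, while
$(z-x_a)^{-2s}$ arrives as $e^{-2\pi is}|x-x_a|^{-2s}$. Subtracting the germ of
$Rf$ at $x_-$, we get $(e^{-2\pi is}-1)\,a^*f_a=0$ near $x_-$. Thus $f_a=0$.
\end{proof}

\begin{prop}\label{onto}
Let $s\notin\Z$. Then the map $\delta$ in (\ref{les}) is surjective, and the
range of $\res$ is
$$V_\lambda:=\Big\{\phi\in C^\lambda\ \Big|\ \int_F\phi\,Rf=0
\text{ for all }f\in N_\lambda\Big\}\ .$$
\end{prop}
\begin{proof}
Every smooth density supported in the interior of $F$ is the restriction to $F$
of an element of $C^\lambda$. So $V_\lambda$ has codimension $\dim N_\lambda$ by
Lemma \ref{mono}. It contains $\ker\delta=\res(K^\lambda)$ by Lemma \ref{orth}.
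The codimension of $\ker\delta$ is at most $\dim H^1(\lambda)=\dim N_\lambda$.
Both assertions follow.
\end{proof}

In \cite{BO} the space $V_\lambda$, $\lambda\in\Sigma$, is also described as the
annihilator of the boundary values $h_u(\cdot,0)$ of the $L^2$-eigenfunctions.
We do not need this, but it is quickly recovered with the kernel used in
\cite{LT}. For $u\in H^0(\lambda)$ let $u_b$ be its part in $D_b$, and define
$f\in E$ by $f(x)=\langle u-u_b,|x-\cdot|^{-2s}\rangle$ on $D_b$. From
$u-u_a=au_{\bar a}$ and $|ax-a\xi|^2=|a'(x)a'(\xi)|\,|x-\xi|^2$ we get
$a^*f_a(x)=\langle u_{\bar a},|x-\cdot|^{-2s}\rangle$. Hence $Lf=f$ and
$Rf=h_u(\cdot,0)$. By Lemma \ref{moments} and equality of dimensions,
$u\mapsto f$ is an isomorphism $H^0(\lambda)\to N_\lambda$.

\section{The case $\Ree(\lambda)<0$, $\lambda\notin-\frac12-\N_0$}\label{neg}

Write $\lambda=-\mu$. The Knapp--Stein operator
$J_\mu:H^\mu_{-\omega}\to H^{-\mu}_{-\omega}$ is the intertwining operator with
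kernel $|x-\xi|^{-1-2\mu}$, defined by analytic continuation in $\mu$. In the
disc model it is convolution with the distribution $|2\sin(\theta/2)|^{-1-2\mu}$.
By the beta integral it multiplies $e^{in\theta}$ by
\begin{equation}\label{mult}
2\cos(\pi\mu)\,\Gamma(-2\mu)\,
\frac{\Gamma(|n|+\frac12+\mu)}{\Gamma(|n|+\frac12-\mu)}\ .
\end{equation}
Let $\Ree(\mu)>0$ and $\mu\notin\frac12+\N_0$. If $\mu\notin\N$, put
$\tilde J_\mu=J_\mu$. If $\mu\in\N$, the family has a simple pole at $\mu$, and
we let $\tilde J_\mu$ be the residue. By (\ref{mult}), $\tilde J_\mu$ is
invertible, and its inverse is a multiple of $J_{-\mu}$.

Both operators are convolutions with distributions which are analytic away from
$\theta=0$. Hence they preserve smoothness on $\Omega$. Indeed, a hyperfunction
which is smooth near a point is the sum of a smooth function and of a
hyperfunction vanishing near that point, and the image of the latter is analytic
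there. So $\tilde J_\mu:K^\mu\to K^{-\mu}$ is an isomorphism. Now (\ref{les})
and Proposition \ref{onto} give the exact sequence
\begin{equation}\label{four}
0\longrightarrow H^0(-\mu)\longrightarrow K^\mu
\xrightarrow{\ \res\circ\tilde J_\mu\ }C^{-\mu}
\longrightarrow H^1(-\mu)\longrightarrow0\ .
\end{equation}

We recall the three versions of the scattering matrix used in \cite{BO}, and
check that each is the middle arrow of (\ref{four}) composed with an isomorphism
$C^\mu\to K^\mu$. If $\mu\notin\Sigma$, then $\res:K^\mu\to C^\mu$ is bijective
by (\ref{les}) and Proposition \ref{fred}. Its inverse is denoted by $\ext$.

\medskip\noindent
(i) For $\mu\notin\Sigma\cup\N$ the scattering matrix is defined as
$S_\mu=\res\circ J_\mu\circ\ext$.

\medskip\noindent
(ii) Let $\mu\in\Sigma$. Choose a right inverse $\ext:V_\mu\to K^\mu$ of $\res$,
a complement $W$ of $V_\mu$ in $C^\mu$, and an isomorphism $j:W\to H^0(\mu)$.
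This is possible by Propositions \ref{onto} and \ref{fred}. By (\ref{les}),
$\ext\oplus j:C^\mu\to K^\mu$ is an isomorphism. The regularized scattering
matrix is
$$S^{reg}_\mu=\res\circ J_\mu\circ(\ext\oplus j)\ .$$
In \cite{BO} a particular right inverse is used. We allow any.

\medskip\noindent
(iii) Let $\mu=k\in\N$. Fix a positive $\varrho\in C^{3/2}$, and identify
$C^\nu$ with $C^{1/2}=C^\infty(B)$ by means of $\varrho^{\nu-1/2}$. The
renormalized scattering matrix is $\tilde S_k=\lim_{\nu\to k}(\nu-k)S_\nu$. We
claim that this limit, taken on each $\phi\in C^\infty(B)$ in the sense of
distributions, equals $\res\circ\tilde J_k\circ\ext$.

In the disc model $\varrho(\gamma x)=|\gamma'(x)|\varrho(x)$, and
$|\gamma'(x)|=(1-|z|^2)/|x-z|^2$ with $z=\gamma^{-1}0$. The orbit of $0$ stays
away from $F$, so $\varrho$ is bounded on $\Omega$. For $\Ree(\nu)>1/2$ the
bounded density $\varrho^{\nu-1/2}\phi$, extended by zero, therefore lies in
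$K^\nu$ and equals $\ext(\varrho^{\nu-1/2}\phi)$. By dominated convergence it
depends continuously on $\nu$ in $L^2(S^1)$. The claim now follows from
(\ref{mult}).

\medskip
From (\ref{four}) we conclude

\begin{prop}\label{scatt}
Let $\Ree(\mu)>0$, $\mu\notin\frac12+\N_0$. Let $S$ be $S_\mu$, $S^{reg}_\mu$ or
$\tilde S_\mu$ in the cases (i), (ii), (iii), respectively. Then
$$H^0(-\mu)\cong\ker S\ ,\qquad H^1(-\mu)\cong\coker S\ .$$
\end{prop}

That $S$ has index zero is now a consequence of Proposition \ref{fred}.

\section{The case $\lambda\in-\frac12-\N_0$}\label{half}

Let $\lambda=-k/2$ with $k\ge1$ odd. If $\gamma$ has bottom row $(c,d)$, then
$\gamma^*f(z)=(cz+d)^{k-1}f(\gamma z)$. The space $\cP_k$ of polynomials of
degree less than $k$ is preserved. It is the $k$-dimensional irreducible
representation of $SL(2,\R)$, and so it is self-dual.

\begin{lem}\label{poly}
Every $f\in N_{-k/2}$ is given on each disc $D_a$ by some $p_a\in\cP_k$.
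\end{lem}
\begin{proof}
Bol's identity
$$\frac{d^k}{dz^k}\Big((cz+d)^{k-1}f(\gamma z)\Big)
=(cz+d)^{-k-1}f^{(k)}(\gamma z)$$
shows that $f^{(k)}\in N_{k/2}$. This space is zero because $k/2\notin\Sigma$.
\end{proof}

\begin{prop}\label{dims}
For odd $k\ge1$,
$$\dim H^0(-k/2)=\dim H^1(-k/2)=
\begin{cases}
(r-1)k\ ,& r\ge2,\ k\ge3\ ,\\
r\ ,& r\ge2,\ k=1\ ,\\
2\ ,& r=1\ .
\end{cases}$$
\end{prop}
\begin{proof}
By Proposition \ref{fred} and Lemma \ref{poly} we have to count the solutions
$(p_a)\in\cP_k^A$ of $p_b=\sum_{a\neq\bar b}a^*p_a$, $b\in A$.

For $r=1$ these are the two independent equations $p_b=b^*p_b$. A hyperbolic
element of length $\ell$ acts on $\cP_k$ with the simple eigenvalues
$e^{m\ell}$, $m\in\Z$, $|m|\le(k-1)/2$. So each equation has a line of
solutions.

Let $r\ge2$, and put $w=\sum_{a\in A}a^*p_a$. The equations become
\begin{equation}\label{w}
p_b+\bar b^*p_{\bar b}=w\ ,\qquad b\in A\ .
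\end{equation}
We claim that $w=0$. For $k=1$ the action is trivial, and summing (\ref{w}) over
$A_+$ gives $w=rw$. For $k\ge3$ apply $b^*$ to (\ref{w}) and compare with the
equation for $\bar b$. This gives $b^*w=w$. If $w\neq0$, then its zeros as a
binary form of degree $k-1$ make up a non-empty finite $\Gamma$-invariant subset
of $\C\cup\{\infty\}$. A non-elementary group has no such subset.

Hence the system is equivalent to
$$p_{\bar b}=-b^*p_b\quad(b\in A_+)\ ,\qquad\sum_{b\in A_+}(b^*-1)p_b=0\ .$$
For $k=1$ the last condition is empty, and the dimension is $r$. For $k\ge3$ we
have just seen that $\cP_k$ has no non-zero invariant vector. By self-duality it
has no non-zero invariant linear form. So the map
$(p_b)\mapsto\sum_{b\in A_+}(b^*-1)p_b$ is onto $\cP_k$, and its kernel has
dimension $rk-k$.
\end{proof}

For non-abelian $\Gamma$ the table in \cite[Sec.~5]{BO} exceeds these values by
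one in two cases. For $k=1$ it rests on the existence of some $u\in H^0(-1/2)$
of total mass $m=1$. But invariance gives
$\langle u,1_{D_a}\rangle+\langle u,1_{D_{\bar a}}\rangle=m$ for every $a$, so
$m=rm$ and $m=0$. For $g=0$ and $k\ge3$ it rests on the claim that the
restriction $H^1(\bar Y;\cP_k)\to H^1(B;\cP_k)$ has a one-dimensional cokernel.
By Poincar\'e duality this cokernel is
$H^2(\bar Y,B;\cP_k)\cong H_0(\Gamma,\cP_k)=0$. The values in Proposition
\ref{dims} are those found for invariant distributions in \cite[Thm.~1.2]{GHW};
see also \cite{Ol}.

\section{The case $\Ree(\lambda)=0$, $\lambda\neq0$}\label{imag}

\begin{prop}\label{vanish}
If $\lambda=i\tau$ with $\tau\in\R\setminus\{0\}$, then $H^*(\lambda)=0$.
\end{prop}
\begin{proof}
By Proposition \ref{fred} it suffices to treat $H^0$. Let $u\in H^0(\lambda)$
and write $v=Pu=y^sh$ as in (\ref{h}). The one-form
$$\eta=-\Imm(\bar v\,{*dv})=\Imm\big(\bar v\,(v_y\,dx-v_x\,dy)\big)$$
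is $\Gamma$-invariant. It is closed because the eigenvalue $1/4+\tau^2$ of $v$
is real. Since $s+\bar s=1$, we have
$$\eta=\tau|h|^2dx+y\,\Imm\big(\bar h\,(h_y\,dx-h_x\,dy)\big)\ .$$
So $\eta$ is smooth on $\bar Y$, and Stokes' theorem gives
$\tau\int_B|h(x,0)|^2dx=0$. Thus $h(\cdot,0)$ vanishes on $\Omega\cap\R$, and
$u=0$ by Lemma \ref{moments}.
\end{proof}

\section{Summary}\label{summary}

We collect Propositions \ref{fred}, \ref{L2}, \ref{scatt}, \ref{dims},
\ref{vanish} and Corollary \ref{discrete}, and insert $r=2g+t-1$.

\begin{theorem}
Let $\Gamma$ be a non-trivial, finitely generated, torsion-free Fuchsian group
of the second kind which contains no parabolic element. For every
$\lambda\in\C$ the groups $H^p(\lambda)=H^p(\Gamma,H^\lambda_{-\omega,\Lambda})$
vanish for $p\ge2$, and
$$\dim H^0(\lambda)=\dim H^1(\lambda)=\dim\ker(1-L:E\to E)<\infty\ .$$
This number is zero outside a discrete set of $\lambda$. Moreover:
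\begin{itemize}
\item If $\Ree(\lambda)>0$, then
$$H^0(\lambda)\cong H^1(\lambda)\cong\ker_{L^2}(\Delta_Y-1/4+\lambda^2)\ .$$
The set $\Sigma$ where this space is non-zero is a finite subset of $(0,1/2)$.
\item If $\Ree(\lambda)=0$ and $\lambda\neq0$, then $H^*(\lambda)=0$.
\item If $\Ree(\lambda)<0$ and $-\lambda\notin\frac12\N\cup\Sigma$, then
$$H^0(\lambda)\cong\ker S_{-\lambda}\ ,\qquad
H^1(\lambda)\cong\coker S_{-\lambda}\ .$$
\item The same isomorphisms hold with $S^{reg}_{-\lambda}$ if
$-\lambda\in\Sigma$, and with $\tilde S_{-\lambda}$ if $-\lambda\in\N$.
\item If $\lambda=-k/2$ with $k\ge1$ odd, then the common dimension of
$H^0(\lambda)$ and $H^1(\lambda)$ is
$$\begin{cases}
(2g-2+t)k\ ,&\Gamma\text{ non-abelian},\ k\ge3\ ,\\
2g+t-1\ ,&\Gamma\text{ non-abelian},\ k=1\ ,\\
2\ ,&\Gamma\text{ abelian}\ .
\end{cases}$$
\end{itemize}
\end{theorem}

\end{document}
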